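\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\oscr}{\mathscr{O}}
\newcommand{\hscr}{\mathscr{H}}
\newcommand{\Res}{\mathrm{Res}}

\title[Holomorphic Morse--Smale automorphisms]{Complex manifolds with a Morse--Smale automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

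\begin{abstract}
We show that a compact complex manifold carrying an automorphism with finite chain recurrent set has $\HH^q(X,\Omega^p)=0$ for $p\neq q$, and therefore satisfies the $\partial\bar\partial$-lemma. If the automorphism has finite order on $\HH^2$, the manifold is rational. No K\"ahler metric, vector field or torus action is assumed. We also prove a vanishing theorem of Carrell--Lieberman type for fixed loci of positive dimension, and Witten's holomorphic Morse inequalities for a single automorphism. The proofs bound the eigenvalues of the automorphism on cohomology with support in its stable manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1959, Frankel computed the homology of a compact K\"ahler manifold with a circle action from the fixed points of the action \cite{Fra}. Later, Bia\l ynicki-Birula decomposed smooth projective varieties with a $\C^\times$-action into affine bundles over the fixed components \cite{BB}. Carrell and Lieberman proved that a compact K\"ahler manifold with a holomorphic vector field whose zero set is nonempty and of dimension $r$ has $h^{p,q}=0$ for $|p-q|>r$ \cite{CL}.

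The dynamical picture behind these theorems makes sense for a single biholomorphism of an arbitrary compact complex manifold. This leads to the question of which compact complex manifolds carry a holomorphic Morse--Smale diffeomorphism. The smooth version of the question imposes no restriction on the manifold, only on the isotopy class \cite{SS}. We show that the holomorphic version is very restrictive, and that the restrictions do not come from K\"ahler geometry.

\subsection{Setup}
Let $X$ be a connected compact complex manifold of dimension $n\geq 1$, and let $f$ be an automorphism of $X$. We write $h^{p,q}(X)=\dim\HH^q(X,\Omega^p)$.

A \emph{periodic $\delta$-pseudo-orbit} is a family $(x_i)_{i\in\Z/m}$ with $\mathrm{dist}(f(x_i),x_{i+1})<\delta$. The \emph{chain recurrent set} $R(f)$ consists of the points which lie on a periodic $\delta$-pseudo-orbit for every $\delta>0$. It is compact, and it does not change when $f$ is replaced by a nonzero power. It is finite for a Morse--Smale diffeomorphism. It is also finite whenever some continuous function decreases strictly along all orbits except for finitely many fixed points \cite{Con}. Finiteness of $R(f)$ is a purely topological condition, which involves neither hyperbolicity nor transversality.

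The \emph{index} of a periodic point is the number of its multipliers of modulus $>1$.

\begin{defi}
We say that $f$ is of Morse--Bott type if $R(f)$ is a disjoint union of connected compact complex submanifolds $Z_1,\ldots,Z_r$, each fixed pointwise by $f$, and $Df$ has no eigenvalue of modulus $1$ on their normal bundles. We write $k_j$ for the index of the points of $Z_j$.
\end{defi}

\subsection{Vanishing and rationality}

Our main result is the following.

\begin{thm}\label{thm-main}
Assume that $R(f)$ is finite or, more generally, that $f$ has zero topological entropy and $R(f)$ is contained in a Stein open subset of $X$.
\begin{enumerate}
\item {\bf(Hyperbolicity)} The set $R(f)$ is finite and consists of hyperbolic periodic points.
\item {\bf(Vanishing)} We have $h^{p,q}(X)=0$ for $p\neq q$, and $h^{p,p}(X)$ is the number of periodic points of index $p$.
\item {\bf(Hodge decomposition)} The Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, and $X$ satisfies the $\partial\bar\partial$-lemma.
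\item {\bf(Rationality)} If $f^\star$ has finite order on $\HH^2(X,\Q)$, then $X$ is bimeromorphic to $\PP^n$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis in (4) holds if $f$ is homotopic to the identity, or if $b_2(X)\leq 1$. We have not been able to remove it. Thus the problem of the Hodge numbers is solved completely, but we do not know whether every manifold with a Morse--Smale automorphism is Moishezon. The difficulty comes from orbits joining two fixed points of index $1$, which can create Jordan blocks on $\HH^2$.
\end{rem}

Part (2) is a case of a more general statement.

\begin{thm}[Vanishing for Morse--Bott automorphisms]\label{thm-bott}
Assume that $f$ is of Morse--Bott type. Then $f^\star$ is unipotent on every $\HH^q(X,\Omega^p)$, and for every $p$ there is a polynomial $Q_p$ with non-negative integer coefficients such that
$$\sum_{j,q} h^{p-k_j,q-k_j}(Z_j)\,t^q=\sum_q h^{p,q}(X)\,t^q+(1+t)Q_p(t).$$
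In particular, $h^{p,q}(X)=0$ for $|p-q|>\dim R(f)$.
\end{thm}

\begin{ex}
Let $X$ be the quotient of $\C^2\setminus\{0\}$ by $(z,w)\mapsto(z/2,w/2)$, and let $f(z,w)=(z,w/2)$. Then $f$ is of Morse--Bott type, and $R(f)$ consists of two elliptic curves, of indices $0$ and $1$. We have $h^{0,1}(X)=1$, so the range of vanishing is optimal. We also have $h^{1,0}(X)=0$, so $Q_1\neq0$. In contrast, for meromorphic $\C^\times$-actions on compact K\"ahler manifolds all the $Q_p$ vanish, by Carrell--Sommese \cite{CS} and Fujiki \cite{Fuj}.
\end{ex}

Streets and Tian asked whether a compact complex manifold with a symplectic form taming its complex structure is K\"ahler \cite{ST}. Theorem \ref{thm-main} gives the following case.

\begin{coro}\label{coro-tamed}
Let $X$ be a connected compact complex manifold with $b_1(X)=0$ and with a taming symplectic form. If $X$ has a holomorphic circle action with finitely many fixed points, then $X$ is a rational projective manifold.
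\end{coro}

\subsection{Holomorphic Morse inequalities}
An \emph{equivariant bundle} is a holomorphic vector bundle $E$ with an isomorphism $\psi:f^\star E\to E$. We write $T=\psi\circ f^\star$ for the resulting operator on sections, on cohomology, and on the fibers at fixed points. Let $x$ be a hyperbolic fixed point of index $k$, with multipliers $\alpha_1,\ldots,\alpha_{n-k}$ of modulus $<1$ and $\beta_1,\ldots,\beta_k$ of modulus $>1$. For $\lambda\in\C^\times$, let $m_x(E,\lambda)$ be the number of ways of writing
$$\lambda=w\,\alpha^I\beta^{-J},\qquad I\in\Z_{\geq0}^{n-k},\quad J\in\Z_{>0}^k,$$
where $w$ runs through the eigenvalues of $T$ on $E_x$, counted with multiplicity. This number is finite.

\begin{thm}\label{thm-witten}
Assume that $R(f)$ is a finite set of fixed points. Let $E$ be an equivariant bundle, and let $h^q(E,\lambda)$ be the multiplicity of $\lambda\in\C^\times$ as an eigenvalue of $T$ on $\HH^q(X,E)$. There is a polynomial $Q$ with non-negative integer coefficients such that
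$$\sum_{x\in R(f)}m_x(E,\lambda)\,t^{\mathrm{index}(x)}=\sum_q h^q(E,\lambda)\,t^q+(1+t)Q(t).$$
\end{thm}

\begin{rem}
For circle actions on K\"ahler manifolds, these inequalities were proposed by Witten \cite{Wit} and proved by Mathai and Wu \cite{MW}. Wu showed that they can fail for actions on non-K\"ahler manifolds \cite{Wu1}. The work closest to ours is \cite{Wu2}, where Wu proves them by local cohomology for meromorphic torus actions with a filterable Bia\l ynicki-Birula decomposition. The earlier results on Hodge numbers that we know of all require a vector field or a torus action, together with a K\"ahler or meromorphy hypothesis. Here the closures of the stable manifolds are not known to be analytic, and there is no compact group with which to decompose local cohomology into weight spaces.
\end{rem}

\subsection{A toy model: the projective line}
Let $X=\PP^1$ and $f(z)=\alpha z$ with $0<|\alpha|<1$. The cohomology of $\oscr$ is computed by the complex
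$$\HH^0(\C,\oscr)\longrightarrow\HH^1_{\{\infty\}}(\PP^1,\oscr).$$
The eigenvalues of $f^\star$ are $1,\alpha,\alpha^2,\ldots$ on the first term and $\alpha,\alpha^2,\ldots$ on the second. So $f^\star$ is a contraction of the finite dimensional space $\HH^1(\PP^1,\oscr)$. The same is true of its inverse, by symmetry, and hence this space is zero. If we twist by $\oscr(d\cdot\infty)$, the eigenvalues on the second term begin at $\alpha^{d+1}$. This forces $1,z,\ldots,z^d$ to extend to $\PP^1$. These two arguments are the models for parts (2) and (4) of theorem \ref{thm-main}.

Computing coherent cohomology by local cohomology along cells goes back to Kempf \cite{Kem}. We use the form of this method that Boxer and Pilloni developed for Hecke operators on $p$-adic Shimura varieties \cite{BP}: one shrinks the supports by analytic continuation, bounds the eigenvalues on each local term, and extends the sections whose eigenvalues lie outside these bounds, as in Coleman's theorem \cite{Col}. The residue formula in section \ref{sect-forms} is a version of Rugh's description of transfer operators for analytic hyperbolic maps \cite{Rug}.

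\section{Cohomological preliminaries}

\subsection{Spectral decompositions}
We will work with infinite dimensional cohomology groups on which we put no topology. The following notion is the archimedean counterpart of the slope decompositions of Ash and Stevens (see \cite{BP}, section 5.1).

\begin{defi}
Let $\epsilon>0$. A $\C[T]$-module $M$ is $\epsilon$-small if $T-\lambda$ is bijective on $M$ for all $|\lambda|\geq\epsilon$. An $\epsilon$-decomposition of $M$ is a decomposition $M=M^{\geq\epsilon}\oplus M^{<\epsilon}$ of $\C[T]$-modules, where $M^{<\epsilon}$ is $\epsilon$-small and $M^{\geq\epsilon}$ is finite dimensional with all eigenvalues of modulus $\geq\epsilon$.
\end{defi}

\begin{lem}\label{lem-decomposition}
The modules admitting an $\epsilon$-decomposition are stable under kernels, cokernels and extensions, and $M\mapsto M^{\geq\epsilon}$ is an exact functor on them. In particular, if two out of three families of terms in a long exact sequence admit $\epsilon$-decompositions, then so does the third.
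\end{lem}

\begin{proof}
Given two such modules $M_1$ and $M_2$, choose a polynomial $P$ whose roots have modulus $\geq\epsilon$ and which kills $M_1^{\geq\epsilon}$ and $M_2^{\geq\epsilon}$. The two summands of $M_i$ are the kernel and the image of $P(T)$. Hence they are unique, and every map $M_1\to M_2$ respects them. This treats kernels, cokernels and exactness. If $M$ is an extension of $M_2$ by $M_1$, then $M=\ker P(T)^2\oplus\mathrm{im}\,P(T)^2$. The first summand is an extension of $M_2^{\geq\epsilon}$ by $M_1^{\geq\epsilon}$, and the second is an extension of $M_2^{<\epsilon}$ by $M_1^{<\epsilon}$.
\end{proof}

\begin{lem}\label{lem-neumann}
Let $T$ be a continuous operator on a Fr\'echet space $M$. Suppose that there is $\epsilon'<\epsilon$ such that $\|T^m\phi\|=O(\epsilon'^m)$ for every $\phi\in M$ and every continuous seminorm. Then $M$ is $\epsilon$-small.
\end{lem}

\begin{proof}
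The series $-\sum_{m\geq0}\lambda^{-m-1}T^m$ converges pointwise and is inverse to $T-\lambda$.
\end{proof}

\subsection{Cohomology with support in a submanifold}\label{sect-support}
Let $W$ be a closed submanifold of codimension $k$ in a complex manifold $U$ of dimension $n$, and let $E$ be a vector bundle on $U$. We have the long exact sequence
\begin{equation}\label{eq-les}
\cdots\to\HH^q_W(U,E)\to\HH^q(U,E)\to\HH^q(U\setminus W,E)\to\HH^{q+1}_W(U,E)\to\cdots
\end{equation}
We recall the description of the sheaves $\hscr^q_W(E)$. Locally, $U=\D^k\times V$ with $V$ a polydisc, $W=\{0\}\times V$, and $E$ is trivial. Let $u=(u_1,\ldots,u_k)$ be the coordinates of $\D^k$. The \v Cech complex of the covering of $U\setminus W$ by the Stein sets $\{u_i\neq0\}$ shows that $\hscr^q_W(E)=0$ for $q\neq k$. It also identifies $\Gamma(V,\hscr_W^k(E))$ with the Fr\'echet space of series
\begin{equation}\label{eq-series}
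\phi=\sum_{J\in\Z_{>0}^k}a_J\,u^{-J}
\end{equation}
which converge on $(\C^\times)^k\times V$, where the $a_J$ are vector-valued holomorphic functions on $V$.

There is a residue map $\Res:\hscr^k_W(\Omega^n)\to\Omega^{n-k}_W$. It is $(2\pi i)^{-k}$ times the integral over a small torus $\{|u_i|=\mathrm{const}\}$ in the fibers of the projection to $V$. By the invariance of the Grothendieck residue, it is unaffected by changes of coordinates which commute with this projection and preserve $W$. For a holomorphic section $\omega$ of $E^\vee\otimes\Omega^n$ we put $\langle\phi,\omega\rangle=\Res(\phi\,\omega)$. The components of $a_J$ are the pairings of $\phi$ with the products of $u_1^{J_1-1}\cdots u_k^{J_k-1}$ by the members of the dual frame.

Finally, the fundamental class of $W$ gives an injective Gysin map $\Omega^{p-k}_W\to\hscr^k_W(\Omega^p)$. It is independent of coordinates and is given locally by
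$$\eta\longmapsto\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_k}{u_k}\wedge\eta.$$

\section{Dynamics}

\subsection{Finiteness and hyperbolicity}
We first prove part (1) of theorem \ref{thm-main}. If $R(f)$ is finite, it lies in a disjoint union of coordinate balls, and $f$ has zero entropy. If $f$ has zero entropy, then the spectral radius of $f^\star$ on $\HH^\star(X,\C)$ is $1$ by Yomdin's theorem \cite{Yom}, so the Lefschetz numbers $L(f^m)$ are bounded. It therefore suffices to prove the following.

\begin{prop}\label{prop-hyperbolic}
Suppose that $R(f)$ lies in a Stein open set $S$, and that $L(f^m)\leq M$ for all $m\geq1$. Then $R(f)$ is a finite set of hyperbolic periodic points.
\end{prop}

\begin{proof}
Choose a compact neighborhood $K$ of $R(f)$ and an open set $N$ with $K\subset N\Subset S$. By compactness, there is $\delta_0>0$ such that all periodic $\delta_0$-pseudo-orbits lie in $K$. Choose holomorphic vector fields $v_1,\ldots,v_a$ on $S$ which span the tangent space at every point of $\overline N$. For small $t\in\C^a$, let $e_t:N\to S$ be the time one map of $\sum t_iv_i$. Fix $\tau>0$ such that $f\circ e_t$ is $\delta_0$-close to $f$ on $N$ whenever $|t|<\tau$.

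For $\mathbf t=(t_i)_{i\in\Z/m}$ with $t_i\in\C^a$ and $|t_i|<\tau$, consider the system
\begin{equation}\label{eq-system}
x_{i+1}=f(e_{t_i}(x_i)),\qquad (x_i)_{i\in\Z/m}\in N^m.
\end{equation}
Its solutions lie in $K^m$. For each $\mathbf t$ they form a compact analytic subset of the Stein manifold $S^m$, hence a finite set. Thus the space of pairs $(\mathbf t,(x_i))$ satisfying \eqref{eq-system} is finite over the parameter space. It is locally defined by $nm$ equations, so it is also flat. Its degree is the number of fixed points of $f^m$ counted with multiplicity, which is $L(f^m)$. We conclude that \eqref{eq-system} \emph{always has at most $M$ solutions, counted with multiplicity}. In particular, $f$ has at most $M$ periodic points.

Suppose that $x\in R(f)$ is not periodic. Choose $g\in\oscr(S)$ with $g(x)=1$ which vanishes at all periodic points. Let $\delta$ be small, and take a periodic $\delta$-pseudo-orbit with $x_0=x$. The maps $t\mapsto e_t(y)$ are submersions at $t=0$, uniformly for $y\in K$. Hence this pseudo-orbit solves \eqref{eq-system} for some $\mathbf t$ with $|t_i|\leq C\delta$, where $C$ is independent of $\delta$ and $m$. For $|\zeta|<\tau/(C\delta)$, put
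$$P(\zeta)=\prod\big(1-g(y_0)\big),$$
where the product runs over the solutions $(y_i)$ with parameter $\zeta\mathbf t$, with multiplicities. This function is holomorphic, and it is bounded by $(1+\sup_K|g|)^M$. By Cauchy's estimate, $|P(1)-P(0)|=O(\delta)$. But $P(0)=1$ and $P(1)=0$, which is absurd for small $\delta$. So $R(f)$ is the finite set of periodic points.

Replacing $f$ by a power, we may assume that they are all fixed. Suppose that $Df_x$ has an eigenvalue of modulus $1$. We may include among the $v_i$ a vector field $v$ which vanishes at $x$ and whose linear part at $x$ is the identity. Then $f_t=f\circ\exp(tv)$ fixes $x$, with differential $e^tDf_x$. We can choose an arbitrarily small $t\in i\R$ such that $1$ is not an eigenvalue of $e^tDf_x$, but some root of unity of prime order $\ell>M$ is. The multiplicity of $x$ as a fixed point of $f_t$ is $1$, while its multiplicity as a fixed point of $f_t^\ell$ is finite and at least $2$. These two fixed point indices are congruent modulo $\ell$ \cite{Dol}. So the second is at least $\ell+1>M$, which contradicts the bound on the number of solutions of \eqref{eq-system}.
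\end{proof}

Consequently, under the hypotheses of theorem \ref{thm-main}, a power of $f$ is of Morse--Bott type with isolated fixed points. \emph{From now on we assume that $f$ is of Morse--Bott type.}

\subsection{Coordinates near a fixed point}\label{sect-coordinates}
Let $Z=Z_j$, $k=k_j$ and $z\in Z$. By the stable manifold theorem \cite{HPS}, every point of $Z$ has local strong stable and strong unstable manifolds. They are complex and depend holomorphically on the point, since they are uniform limits of graph transforms. Their unions are two submanifolds which meet transversally along $Z$, and each has a holomorphic retraction to $Z$.

We can therefore choose coordinates $(u,s,c)$ centered at $z$, with $u\in\C^k$, in which these submanifolds are $\{u=0\}$ and $\{s=0\}$ and both retractions are given by $c$. Then $u\circ f$ vanishes on the first submanifold, $s\circ f$ vanishes on the second, and $c\circ f-c$ vanishes on both.

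We use sup norms. After linear changes of $u$ and $s$, the differential at $z$ is $\mathrm{diag}(A,B,1)$ with $\|A^{-1}\|,\|B\|<\theta$ for some $\theta<1$. Let $\kappa>0$ be small in terms of $A$, $B$ and $\theta$. After a homothety, $f$ is $\kappa$-close to its linear part in the $C^1$ norm on the polydisc of radius $3$. We may also assume that on this polydisc
\begin{equation}\label{eq-estimates}
|u\circ f|\geq\theta^{-1}|u|,\qquad|s\circ f|\leq\theta|s|,\qquad|c\circ f-c|\leq\kappa|u||s|.
\end{equation}

The next lemma is a standard form of the inclination lemma. It parametrizes an orbit segment by its initial values of $s$ and $c$ and its final value of $u$.

\begin{lem}\label{lem-inclination}
For every $m\geq0$ there are holomorphic open embeddings of $\D^n$ of the form
$$\Phi_m(u,s,c)=(u_m,s,c),\qquad\Psi_m(u,s,c)=f^m\circ\Phi_m(u,s,c)=(u,s_m,c_m),$$
such that $f^i\circ\Phi_m$ takes values in $\{|u|<1,\,|s|<1,\,|c|<2\}$ for $0\leq i\leq m$. The function $u_m$ vanishes exactly on $\{u=0\}$. Moreover, uniformly on $\D^n$,
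$$\Phi_m=\Phi_\infty+O(m\theta^m),\qquad\Psi_m=\Psi_\infty+O(m\theta^m)\qquad(m\geq1),$$
where $\Phi_\infty(u,s,c)=(0,s,c)$ and $\Psi_\infty(u,s,c)=(u,0,c)$.
\end{lem}

\begin{proof}
We argue by induction, starting from the identity, and we add the assertion that $(s_m,c_m)$ is $1$-Lipschitz in $u$. For fixed $(s,c)$, the first component of $f\circ\Psi_m$ is the sum of $Au$ and a $\kappa$-Lipschitz map vanishing at $u=0$. By the contraction principle, it has an inverse $\D^k\to\D^k$ which is $\theta$-Lipschitz and is holomorphic in all the variables. Substituting this inverse for $u$ in $\Phi_m$ gives $\Phi_{m+1}$. The new Lipschitz constant is at most $(1+\kappa)\theta\leq1$.

By \eqref{eq-estimates}, the $i$-th point of an orbit segment of length $m$ has $|u|\leq\theta^{m-i}$ and $|s|\leq\theta^i$. So $c$ varies by at most $\kappa m\theta^m<1$ along the segment. This keeps the segment in the required set and gives the estimates.
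\end{proof}

\subsection{The stratification by stable manifolds}
By Conley's theorem \cite{Con}, there is a continuous function $h:X\to\R$ with $h\circ f<h$ outside $R(f)$, which is constant on each chain class and separates the classes. Since $f$ is the identity on $R(f)$, the classes are the $Z_j$. We number them so that $h(Z_1)<\cdots<h(Z_r)$. The forward limit set of any point lies in a single $Z_j$. Let $W_j$ be the set of points for which it lies in $Z_j$, and let $U_j=W_1\cup\cdots\cup W_j$.

\begin{lem}\label{lem-filtration}
The sets $\emptyset=U_0\subset U_1\subset\cdots\subset U_r=X$ are open and $f$-invariant, and $W_j$ is a closed complex submanifold of $U_j$ of codimension $k_j$. Near a point of $Z_j$ it is given by $u=0$. On $W_j$ the iterates $f^m$ converge locally uniformly to a holomorphic retraction $\pi_j:W_j\to Z_j$.
\end{lem}

\begin{proof}
For $j<r$, the set $U_j$ consists of the points $y$ such that $h(f^my)<h(Z_{j+1})$ for some $m\geq0$. So it is open, and $W_j=U_j\setminus U_{j-1}$ is closed in it.

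Consider the coordinates at $z\in Z_j$. Points of $\D^n$ with $u=0$ lie in $W_j$. By \eqref{eq-estimates}, the forward orbit of a point $y\in\D^n$ with $u\neq0$ meets the compact set
$$\{(\|A\|+\kappa)^{-1}\leq|u|\leq1,\ |s|\leq1,\ |c|\leq2\}.$$
This set contains no fixed point, so $h-h\circ f\geq\eta$ on it for some $\eta>0$. If $y$ is so close to $z$ that $h(y)<h(Z_j)+\eta$, it follows that $y\notin W_j$. Thus $W_j=\{u=0\}$ near $z$. Every point of $W_j$ has an iterate in such a neighborhood, and the remaining assertions follow.
\end{proof}

\section{Local cohomology along the stable manifolds}

In sections \ref{sect-continuation} to \ref{sect-bundles} we fix $j$, and we drop it from the notations $U_j$, $W_j$, $Z_j$, $k_j$, $\pi_j$.

\subsection{Restriction to the fixed locus}\label{sect-continuation}

\begin{prop}\label{prop-continuation}
Let $E$ be an equivariant bundle. There is a $T$-equivariant long exact sequence
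$$\cdots\to K^q\to\HH^q_W(U,E)\to\HH^{q-k}\big(Z,\hscr^k_W(E)|_Z\big)\to K^{q+1}\to\cdots$$
in which $K^q$ is $\epsilon$-small for every $\epsilon>0$. Here $|_Z$ denotes the inverse image of abelian sheaves.
\end{prop}

\begin{proof}
Let $\mathscr I^\bullet$ be the complex of sheaves of sections with support in $W$ of the Godement resolution of $E|_U$. Its terms are flasque, and $T$ acts on it. The restriction map
$$\Gamma(U,\mathscr I^\bullet)\to\Gamma(Z,\mathscr I^\bullet|_Z)$$
is surjective, since a section over the compact set $Z$ extends to a neighborhood and then to $U$. The source computes $\HH^q_W(U,E)$. The sheaves $\mathscr I^q|_Z$ are soft, so the target computes $\HH^{q-k}(Z,\hscr^k_W(E)|_Z)$.

The kernel consists of the sections $\sigma$ with support in $W$ which vanish near $Z$. The support of $T^m\sigma$ is $f^{-m}(\mathrm{supp}\,\sigma)$. By lemma \ref{lem-filtration}, these supports form a locally finite family in $U$. So for $\lambda\neq0$, the series $-\sum_{m\geq0}\lambda^{-m-1}T^m$ is defined on the kernel and inverts $T-\lambda$. We take for $K^q$ the cohomology of the kernel.
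\end{proof}

\subsection{Bounds on eigenvalues for differential forms}\label{sect-forms}
Composing $\pi^\star$ with the Gysin map gives an injection of sheaves on $Z$,
$$\gamma:\Omega_Z^{p-k}\to\hscr^k_W(\Omega^p)|_Z.$$
The operator $T$ acts on the target because $f$ fixes $Z$ pointwise. We have $T\gamma=\gamma$ because $\pi\circ f=\pi$.

\begin{prop}\label{prop-forms}
For all $|\lambda|\geq1$, the endomorphism $T-\lambda$ of the sheaf $\mathrm{coker}\,\gamma$ is bijective.
\end{prop}

\begin{proof}
We check this on the stalk at $z\in Z$, in the coordinates of section \ref{sect-coordinates}. For small $\rho>0$ let $V_\rho=\{u=0,\,|s|<\rho,\,|c|<\rho\}$, and let $M_\rho=\Gamma(V_\rho,\hscr^k_W(\Omega^p))$. Since $f(V_\rho)\subset V_\rho$, the operator $T$ acts on $M_\rho$. The stalk of $\hscr^k_W(\Omega^p)$ is the colimit of the $M_\rho$.

Let $\phi\in M_\rho$, written as in \eqref{eq-series}. Let $\omega$ be a bounded holomorphic $(n-p)$-form on $\{|u|<\delta,\,|s|<1,\,|c|<1\}$, where $\delta>0$ is arbitrary. The map $\Phi_m$ preserves $W$ and commutes with the projection to $(s,c)$. Hence
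\begin{equation}\label{eq-residue}
\langle T^m\phi,\omega\rangle=\Res\big(\Psi_m^\star\phi\wedge\Phi_m^\star\omega\big).
\end{equation}
The map $\Psi_m$ preserves the functions $u_i$, so the class $\Psi_m^\star\phi$ is represented by the ordinary pull-back of the form $\phi$. Taking $m=1$ and integrating over small tori, we see that $T$ is continuous on $M_\rho$.

Fix $\rho'<\rho$. For $m$ large in terms of $\delta$, $\rho$ and $\rho'$, lemma \ref{lem-inclination} shows that the form on the right of \eqref{eq-residue} is holomorphic for $0<|u_i|<1$ and $(s,c)$ near $\overline{V}_{\rho'}$. We may then compute the residue on the fixed torus $\{|u_i|=1/2\}$. By Cauchy's inequalities, the estimates of that lemma also hold for first derivatives on compact sets. We obtain, on $V_{\rho'}$,
\begin{equation}\label{eq-limit}
\big|\langle T^m\phi,\omega\rangle-\Res(\Psi_\infty^\star\phi\wedge\Phi_\infty^\star\omega)\big|\leq C\,m\theta^m\sup|\omega|,
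\end{equation}
with $C$ independent of $m$ and $\omega$.

We now identify the limit. The form $\Phi_\infty^\star\omega$ is the pull-back of $\omega|_W$ and contains no $du_i$. So only the part of $\Psi_\infty^\star\phi$ which is divisible by $du_1\wedge\cdots\wedge du_k$ contributes. The form $\Psi_\infty^\star\phi$ involves neither $s$ nor $ds$. Its residue in $u$ is therefore a $(p-k)$-form $\eta(\phi)$ in the variables $c$ alone, and
$$\Res(\Psi_\infty^\star\phi\wedge\Phi_\infty^\star\omega)=\eta(\phi)\wedge\omega|_W=\langle\gamma\eta(\phi),\omega\rangle.$$
The operator $\Pi=\gamma\circ\eta$ is a continuous projector of $M_\rho$ onto the image of $\gamma$.

Apply \eqref{eq-limit} to monomial forms $\omega$. We find that for every $\delta$ and $\rho'$, the coefficient of $u^{-J}$ in $T^m\phi-\Pi\phi$ is $O(m\theta^m\delta^{|J|})$ on $V_{\rho'}$ as $m\to\infty$, uniformly in $J$. Thus $T^m\phi-\Pi\phi=O(m\theta^m)$ in every seminorm of $M_\rho$. By lemma \ref{lem-neumann}, the quotient $M_\rho/\mathrm{im}\,\gamma$ is $1$-small. We conclude by letting $\rho$ tend to $0$.
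\end{proof}

\begin{coro}\label{coro-forms}
The module $\HH^q_W(U,\Omega^p)$ has a $1$-decomposition, and
$$\HH^q_W(U,\Omega^p)^{\geq1}\simeq\HH^{q-k}(Z,\Omega_Z^{p-k}),$$
with $T$ acting as the identity.
\end{coro}

\begin{proof}
The cohomology groups of $\mathrm{coker}\,\gamma$ are $1$-small by proposition \ref{prop-forms}. Those of $\Omega_Z^{p-k}$ are finite dimensional, with $T=1$. Now apply lemma \ref{lem-decomposition} to the long exact sequence defined by $\gamma$, and then to that of proposition \ref{prop-continuation}.
\end{proof}

\subsection{Eigenvalues for equivariant bundles}\label{sect-bundles}

\begin{prop}\label{prop-bundles}
Suppose that $Z$ is a point $x$. Let $E$ be an equivariant bundle and let $\epsilon>0$. Then $\HH^q_W(U,E)$ has an $\epsilon$-decomposition, and it is $\epsilon$-small unless $q=k$. For $|\lambda|\geq\epsilon$, the multiplicity of $\lambda$ in $\HH^k_W(U,E)^{\geq\epsilon}$ is $m_x(E,\lambda)$.
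\end{prop}

\begin{proof}
By proposition \ref{prop-continuation}, it suffices to treat the stalk $\hscr^k_W(E)_x$. This is the colimit of the spaces $M_\rho=\Gamma(V_\rho,\hscr_W^k(E))$, and there are now no variables $c$. We choose the coordinates so small that $E$ is trivial on the chart. Then $T^m\phi=\psi_m\cdot(f^m)^\star\phi$, where $\psi_m$ is a product of $m$ values of the matrix $\psi$. So $\|\psi_m\circ\Phi_m\|\leq\Lambda^m$ for some constant $\Lambda$. As in \eqref{eq-residue},
$$\langle T^m\phi,\omega\rangle=\Res\big((\psi_m\circ\Phi_m)\,\Psi_m^\star\phi\cdot\Phi_m^\star\omega\big).$$
Suppose that $\phi$ vanishes to order $N$ along $\{s=0\}$, or that $\omega$ vanishes to order $N$ along $\{u=0\}$. Since $|u_m|,|s_m|\leq\theta^m$, we then have
\begin{equation}\label{eq-order}
\langle T^m\phi,\omega\rangle=O\big((\Lambda\theta^N)^m\sup|\omega|\big).
\end{equation}
Choose $N$ with $\Lambda\theta^N<\epsilon$.

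The ideals $(u)$ and $(s)$ are preserved by $f$. Hence we have closed $T$-stable subspaces $M''\subset M'\subset M_\rho$, where $M'$ is the subspace killed by $(u)^N$ and $M''=(s)^NM'$. Concretely, $M'$ consists of the series with $a_J=0$ for $|J|\geq N+k$. By \eqref{eq-order} and lemma \ref{lem-neumann}, both $M''$ and $M_\rho/M'$ are $\epsilon$-small.

The quotient $M'/M''$ is finite dimensional and independent of $\rho$. It is spanned by the products of the $s^Iu^{-J}$, for $|I|<N$ and $|J|<N+k$, with a frame of $E$. Filter it first by the order of the pole in $u$ and then by the order of vanishing in $s$. On the graded pieces $T$ acts through $Df_x$ and $\psi(x)$, with eigenvalues $w\alpha^I\beta^{-J}$. For $N$ large, this list contains every such product of modulus $\geq\epsilon$. We pass to the colimit over $\rho$ and apply lemma \ref{lem-decomposition}.
\end{proof}

\subsection{Morse inequalities and vanishing}\label{sect-vanishing}

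\begin{proof}[Proof of theorem \ref{thm-bott}]
We apply \eqref{eq-les} to $W_j\subset U_j$. By corollary \ref{coro-forms}, lemma \ref{lem-decomposition} and induction on $j$, every $\HH^q(U_j,\Omega^p)$ has a $1$-decomposition. Moreover, there are long exact sequences of finite dimensional spaces
\begin{equation}\label{eq-unit}
\cdots\to\HH^{q-k_j}(Z_j,\Omega_{Z_j}^{p-k_j})\to\HH^q(U_j,\Omega^p)^{\geq1}\to\HH^q(U_{j-1},\Omega^p)^{\geq1}\to\cdots
\end{equation}
In particular, every eigenvalue of $f^\star$ on the finite dimensional space $\HH^q(X,\Omega^p)$ is either equal to $1$ or of modulus $<1$.

The automorphism $f^{-1}$ is also of Morse--Bott type, so the same holds for the inverses of these eigenvalues. They are therefore all equal to $1$, and
$$\HH^q(X,\Omega^p)=\HH^q(X,\Omega^p)^{\geq1}.$$
The identity of the theorem follows by adding up the dimensions in \eqref{eq-unit}. The coefficients of $Q_p$ are the sums of the ranks of the connecting maps.
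\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}, (2) and (3)]
Replace $f$ by a power which fixes all periodic points. The left side of the identity in theorem \ref{thm-bott} is then $N_pt^p$, where $N_p$ is the number of fixed points of index $p$. This forces $Q_p=0$, and (2) follows.

The Fr\"olicher spectral sequence is concentrated in even total degree, so it degenerates. The odd Betti numbers vanish, and the Hodge filtration on $\HH^{2p}(X,\C)$ satisfies $F^p=\HH^{2p}(X,\C)$ and $F^{p+1}=0$. It is therefore opposite to its conjugate. Together with the degeneration, this is equivalent to the $\partial\bar\partial$-lemma (\cite{DGMS}, section 5).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-witten}]
By theorem \ref{thm-main} (1), $f$ is of Morse--Bott type. We argue as for theorem \ref{thm-bott}, using proposition \ref{prop-bundles} with $\epsilon=|\lambda|$, and we take generalized $\lambda$-eigenspaces in the resulting exact sequences.
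\end{proof}

\section{Extension of sections and rationality}

We now prove theorem \ref{thm-main} (4). After replacing $f$ by a power, we may assume that each $Z_j$ is a fixed point $x_j$, and that $f^\star$ is the identity on $\HH^2(X,\Q)$.

\subsection{Equivariant line bundles}
Each $W_j$ is an increasing union of balls, hence contractible. By the Thom isomorphism, $\HH^\star(U_j,U_{j-1};\Z)$ is a copy of $\Z$ in degree $2k_j$. It follows that $\HH^\star(U_j,\Z)$ is free and concentrated in even degrees, and that the restriction maps $\HH^\star(X,\Z)\to\HH^\star(U_j,\Z)$ are surjective.

Since $X$ is connected, descending induction on $j$ shows that every $U_j$ is connected and that $k_j\geq1$ for $j\geq2$. Thus $U_1=W_1$ is the basin of the unique attracting point $x_1$. Taking $p=0$ in \eqref{eq-unit}, we find for all $j\geq1$ that
\begin{equation}\label{eq-functions}
\HH^0(U_j,\oscr)=\C\oplus(T-1)\HH^0(U_j,\oscr),\qquad T-1\text{ is bijective on }\HH^1(U_j,\oscr).
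\end{equation}

For an equivariant line bundle $L$, let $w_i(L)\in\C^\times$ be the eigenvalue of $T$ on the fiber at $x_i$.

\begin{lem}\label{lem-line-bundle}
Suppose that $k_j=1$. There is an equivariant line bundle $L_j$ on $X$ whose restriction to $U_j$ is equivariantly isomorphic to $\oscr(W_j)$. In particular, $w_i(L_j)=1$ for $i<j$, and $|w_j(L_j)|<1$.
\end{lem}

\begin{proof}
By theorem \ref{thm-main} (2), we have $\mathrm{Pic}(X)=\HH^2(X,\Z)$, and $f$ acts trivially on this group. So we can choose a line bundle $L_j$ whose Chern class restricts on $U_j$ to that of $\oscr(W_j)$, together with an isomorphism $f^\star L_j\simeq L_j$.

The line bundle $L_j|_{U_j}\otimes\oscr(-W_j)$ has zero Chern class. Since $\HH^1(U_j,\Z)=0$, it corresponds to an element of $\HH^1(U_j,\oscr)$. This element is fixed by $T$, so it is zero by \eqref{eq-functions}.

In a trivialization of this bundle, the equivariant structure is multiplication by a unit $e^g$ with $g\in\HH^0(U_j,\oscr)$. By \eqref{eq-functions}, we can write $g=g_0+(T-1)g_1$ with $g_0$ constant. We remove $g_1$ by changing the trivialization, and $g_0$ by rescaling the isomorphism $f^\star L_j\simeq L_j$.

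Finally, $\oscr(W_j)$ is generated near $x_j$ by $1/u$. So $w_j(L_j)$ is the inverse of the unstable multiplier of $x_j$.
\end{proof}

\subsection{Extension of sections with large eigenvalues}

\begin{prop}\label{prop-extension}
Let $L$ be an equivariant line bundle such that $|w_j(L)|\leq\epsilon$ whenever $k_j=1$. Let $V\subset\HH^0(U_1,L)$ be a finite dimensional $T$-stable subspace on which all eigenvalues have modulus $\geq\epsilon$. Then every section in $V$ extends to $X$.
\end{prop}

\begin{proof}
Suppose that $V$ extends to $U_{j-1}$, with $j\geq2$. The obstruction to extending it to $U_j$ is a $T$-equivariant map $V\to\HH^1_{W_j}(U_j,L)$. By proposition \ref{prop-bundles}, the target is $\epsilon$-small. Indeed, either $k_j\geq2$, or $k_j=1$ and all the products $w_j(L)\alpha^I\beta^{-J}$ have modulus $<\epsilon$. So the obstruction vanishes. The extension is unique, hence again $T$-stable.
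\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main} (4)]
By \cite{RR}, appendix, there is a biholomorphism $(z_1,\ldots,z_n):U_1\to\C^n$ which conjugates $f$ to a triangular polynomial automorphism whose iterates have bounded degree. Thus $1,z_1,\ldots,z_n$ lie in a finite dimensional $T$-stable space $V_0\subset\HH^0(U_1,\oscr)$. The operator $T$ is injective on $V_0$. Let $\epsilon>0$ be the smallest modulus of its eigenvalues.

Let $L=\bigotimes_{k_j=1}L_j^{\otimes m_j}$. By lemma \ref{lem-line-bundle}, we can choose the integers $m_j$ one after the other, in increasing order of $j$, so that $|w_j(L)|\leq\epsilon$ whenever $k_j=1$. By the same lemma, $L|_{U_1}$ has a nowhere vanishing section $e$ with $Te=e$.

We apply proposition \ref{prop-extension} to $V=V_0e$. The sections $e,z_1e,\ldots,z_ne$ extend to $X$. They define a meromorphic map $X\dashrightarrow\PP^n$ which restricts to the biholomorphism $U_1\to\C^n$. The complement of $U_1$ is a finite union of submanifolds of dimension $<n$. So almost every point of $\PP^n$ has exactly one preimage in the domain of definition, and the map is bimeromorphic.
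\end{proof}

\subsection{Application: taming symplectic forms}

\begin{proof}[Proof of corollary \ref{coro-tamed}]
Let $J$ be the complex structure, $\xi$ the generator of the action, and $\omega$ a taming symplectic form. After averaging, $\omega$ is invariant and still tames $J$. Since $b_1(X)=0$, we have $\iota_\xi\omega=dH$ for a smooth function $H$. Then $dH(J\xi)=\omega(\xi,J\xi)$ is positive away from the finitely many zeros of $\xi$.

The flow of $J\xi$ is holomorphic. Its time one map therefore has finite chain recurrent set, and it is homotopic to the identity. By theorem \ref{thm-main}, $X$ is bimeromorphic to $\PP^n$.

The $(1,1)$-part of $\omega$ is a $\partial\bar\partial$-closed Hermitian metric. A compact manifold which is bimeromorphic to a K\"ahler manifold and carries such a metric is K\"ahler \cite{Chi}. Finally, a K\"ahler Moishezon manifold is projective.
\end{proof}

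\end{document}
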